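\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.4cm,bottom=2.4cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DS}{D_\Sigma}
\newcommand{\sk}[1]{\mathring X^{#1}}
\newcommand{\bad}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
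\DeclareMathOperator{\ito}{int}
\DeclareMathOperator{\bd}{bd}

\title{Lipschitz stratifications in definably complete fields\\ without exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the existence of Lipschitz stratifications does not depend on o-minimality. In a definably complete expansion of an ordered field, for instance in an arbitrary expansion of the real field, every closed definable set has a definable Lipschitz stratification if and only if no exponential function is definable. The skeletons are laminations with zero-dimensional transversals. In the o-minimal case they are manifolds, and one recovers the theorem of Halupczok and Yin. The stratifications exist uniformly in definable families, with uniform constants.
\end{abstract}

This paper determines the definably complete fields in which closed definable sets admit Lipschitz stratifications. Mostowski \cite{Mos} introduced these stratifications, and constructed them for complex analytic sets, in order to obtain local bilipschitz triviality along strata. Their existence was then proved by Parusi\'nski for semianalytic and subanalytic sets \cite{Par88,Par94}, by Nguyen and Valette in polynomially bounded o-minimal structures on $\R$ \cite{NV}, and by Halupczok and Yin in power-bounded o-minimal fields, uniformly in families \cite{HY}. Later work includes valuative refinements \cite{CH} and definably bilipschitz trivial stratifications in polynomially bounded o-minimal structures \cite{Val}.

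By Miller's dichotomy \cite{Mil96}, an o-minimal field is power-bounded exactly when it defines no exponential. So the theorem of \cite{HY} has two hypotheses, o-minimality and the absence of an exponential. We prove that the second one suffices. All we keep of the first is \emph{definable completeness}: nonempty bounded definable subsets of the field have suprema. Over $\R$ this is no condition at all. The short form of our result is the following.

\begin{theo}[Lipschitz stratifications]\label{main}
For a definably complete expansion $K$ of an ordered field, the following are equivalent.
\begin{enumerate}
\item $K$ does not define an exponential.
\item Every closed definable subset of every $K^n$ has a definable Lipschitz stratification.
\item Every definable family of closed subsets of any $K^n$ has a definable family of uniformly Lipschitz stratifications.
\end{enumerate}
\end{theo}

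The metric conditions in this theorem are Mostowski's, unchanged. The notion of skeleton does have to be adapted: for the closed set $\R\times(2^\Z\cup\{0\})$, removing a zero-dimensional set never leaves a manifold. Our $j$-dimensional skeleton is therefore a \emph{lamination}, that is, locally the product of a $j$-dimensional ball and a zero-dimensional set. In o-minimal structures we get Lipschitz stratifications in the usual sense (Remark~\ref{rem.omin}). The full statement, Theorem~\ref{thm.main}, also provides $C^p$ smoothness, compatibility with finitely many given sets, and the extension of Lipschitz vector fields. Over $\R$ it implies local bilipschitz triviality (Corollary~\ref{cor.triv}). As in the classical case the trivializations are flows, and we do not claim that they are definable.

Theorem~\ref{main} applies, for example, to $(\R_{\mathrm{an}},2^\Z)$ and to the real field with a logarithmic spiral \cite{Mil05}, and to the real field with the set $\{2^{2^{k^2}}:k\in\N\}$ \cite{FM}. These structures are known not to define $\Z$, whereas each of them would define $\Z$ if it defined $\exp$. The last one is not polynomially bounded, so outside o-minimality the dividing line is not a growth condition. Ultraproducts of power-bounded o-minimal fields are also covered. That the exponential is an obstruction in o-minimal structures is well known; the usual example, due to Parusi\'nski, is the family of curves $y=x^t$. The substance of Theorem~\ref{main} is the implication (1)~$\Rightarrow$~(3).

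The earlier existence proofs use preparation theorems or valued fields, together with cell decomposition. None of these is available to us. The proof rests instead on two statements. The first is the estimate $\|Df\|\le C|f|/\dist(\cdot,Z)$ outside a nowhere dense set $Z$ (Proposition~\ref{prop.key}). We obtain it by a rescaling argument in the spirit of \cite{Mil94}. In the o-minimal case this estimate is proved in \cite[\S2.2]{HY} using $T$-convexity, and a direct proof is asked for there. The second statement says that estimates of this shape need only be tested along definable sections (Proposition~\ref{prop.test}). It develops an idea from \cite[\S2.3]{HY}: choose a worst point in each fiber, and take a limit of exceptional sets. We apply it to configurations of $n+2$ points. Working with boundedly many points was suggested by the finiteness principles for Lipschitz selections \cite{BS}, which we do not use.

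Beyond elementary analysis, the one theorem we import is the dichotomy of Fornasiero and Hieronymi \cite{FH}. The topological lemmas in Subsections~\ref{sect.nd} and~\ref{sect.sel} are versions of results in \cite{DMS,For,FH,FHW,HW}; we prove them because we need them over arbitrary $K$ and uniformly in families. That closed definable sets are laminated over a generic part of a base is shown in the recent preprint \cite[\S4]{MC} on Miller's conjecture; the d-minimal precursors are the special submanifolds of \cite{Mil05}. We need smooth laminations over any $K$, and we construct them independently in Proposition~\ref{prop.lam}.

Section~\ref{sect.defs} contains the definitions, reduces Mostowski's conditions to an interpolation property, and ends with an overview of the proof. Section~\ref{sect.ingred} collects the ingredients, and Section~\ref{sect.proof} puts them together.

\section{A criterion for Lipschitz stratifications}\label{sect.defs}

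\subsection{Basic notation}

\begin{notn}[Structures]
Throughout, $K$ is a definably complete expansion of an ordered field, and \emph{definable} allows parameters. An \emph{exponential} is a differentiable function $E\colon K\to K$ with $E'=E$ and $E(0)=1$.
\end{notn}

\begin{notn}[Topology]
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm, and $\cl$, $\ito$, $\bd$ for closure, interior and boundary. The distance to the empty set is $\infty$. Boxes and balls are nonempty and bounded, and open unless stated otherwise. \emph{Compact} means definable, closed and bounded. For $A\sub K^m\times K^k$, the fiber over $x\in K^m$ is $A_x$.
\end{notn}

We use the elementary analysis of definably complete fields freely; see \cite{Mil01}. The field $K$ is real closed, definable functions satisfy the intermediate value and mean value theorems, and continuous definable images of compact sets are compact. A closed definable condition remains closed if a locally bounded variable is existentially quantified. In particular, a locally bounded definable map with closed graph is continuous.

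\begin{notn}[Dimension]
For definable $A\sub K^n$, we write $\dim A\le j$ if every coordinate projection of $A$ to $K^{j+1}$ is nowhere dense. This property is preserved by closures and finite unions. By the intermediate value theorem, a continuous definable map from a box or ball to a set of dimension $\le0$ is constant.
\end{notn}

\begin{notn}[$\DS$ sets]
A set is $\DS$ if it is a coordinate projection of a closed definable set or, equivalently, the union of an increasing definable family $(A_s)_{s>0}$ of compact sets. This class is stable under projections, finite unions and finite intersections. It contains every locally closed definable set $A$, since $A$ is homeomorphic, by projection, to the closed set
\begin{equation}\label{eq.closed}
\{(x,\,1/\dist(x,\cl(A)\setminus A)):x\in A\}.
\end{equation}
\end{notn}

\subsection{Laminations and Lipschitz stratifications}

Fix an integer $p\ge1$.

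\begin{defn}[Laminations]
Let $S\sub K^n$ be definable. A \emph{$j$-dimensional chart} of $S$ is, after a permutation of coordinates, a definable homeomorphism
\[
(t,y)\longmapsto(t,\ell(t,y))
\]
from $B\times F$ onto an open subset of $S$. Here $B\sub K^j$ is a ball, $F\sub K^{n-j}$ is definable with $\dim F\le0$, and the derivatives of $\ell$ in $t$ up to order $p$ exist and are continuous on $B\times F$. The images of the sets $B\times\{y\}$ are the \emph{plaques}, and $T_x$ is the tangent space at $x$ of the plaque through $x$.

We call $S$ a \emph{$j$-dimensional lamination} if it is covered by such charts and $x\mapsto T_x$ is definable. A set $A$ is \emph{saturated} in $S$ if $S$ is covered by charts in which $A\cap S$ is a union of plaques.
\end{defn}

A continuous definable curve in $S$ stays locally in one plaque, so its velocity is tangent to $S$ wherever it exists. In particular $T_x$ does not depend on the chart. It depends continuously on $x$. An open definable subset of a lamination is a lamination with the same tangent spaces.

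\begin{defn}[Stratifications]
Let $X\sub K^n$ be closed and definable, with $\dim X\le d\le n$. A \emph{definable stratification} of $X$ is a sequence of closed definable sets
\[
\emptyset=X^{-1}\sub X^0\sub\dots\sub X^d=X
\]
such that $\dim X^j\le j$ and each \emph{skeleton} $\sk j=X^j\setminus X^{j-1}$ is a $j$-dimensional lamination, possibly empty. It is \emph{compatible} with $A$ if $A$ is saturated in every skeleton. For $x\in X$, we write $T_x$ for the tangent space of the skeleton containing $x$, and $P_x$ for the orthogonal projection onto $T_x$. A \emph{tangent field} on $H\sub X$ is a map $v\colon H\to K^n$ with $v(x)\in T_x$ for all $x$.
\end{defn}

The metric conditions are those of \cite{Par88}, in the form given in \cite[\S1.2]{HY}.

\begin{defn}[Chains and Mostowski conditions]\label{defn.lip}
Let $c>1$. A \emph{plain $c$-chain} is a sequence of points $a^\ell\in\sk{e_\ell}$, $0\le\ell\le m$, with $e_0>\dots>e_m$, such that
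\begin{itemize}
\item $|a^0-a^\ell|<c\dist(a^0,X^{e_\ell})$ for $1\le\ell\le m$;
\item for $e_m\le i<e_0$, we have $\dist(a^0,X^{i-1})\ge2c^2\dist(a^0,X^i)$ exactly when $i\in\{e_1,\dots,e_m\}$.
\end{itemize}
An \emph{augmented $c$-chain} is a sequence $a^0,a^1,\dots,a^m$ such that $a^0,a^2,\dots,a^m$ is a plain $c$-chain, $a^1\in\sk{e_1}$ with $e_1=e_0$, and $|a^0-a^1|\le\dist(a^0,X^{e_0-1})/(2c)$.

The stratification is \emph{Lipschitz} if for each $c>1$ there is $C\in K$ such that, for $m\ge1$,
\begin{align}
\|(1-P_{a^0})P_{a^1}\cdots P_{a^m}\|&\le C\,|a^0-a^1|/\dist(a^0,X^{e_m-1})&&\text{for plain $c$-chains},\tag{m1}\\
\|(P_{a^0}-P_{a^1})P_{a^2}\cdots P_{a^m}\|&\le C\,|a^0-a^1|/\dist(a^0,X^{e_m-1})&&\text{for augmented $c$-chains}.\tag{m2}
\end{align}
\end{defn}

\subsection{Uniform families}

\begin{conv}[Parameters]\label{conv}
All data may depend definably on a parameter $q$, which ranges over a definable set $Q$ and is left out of the notation. Properties such as closed, continuous, nowhere dense or $\DS$ refer to each value of $q$ separately. Nothing is assumed about $Q$ or about total spaces. Sets and maps whose existence we assert are definable uniformly in $q$. A \emph{constant} is a positive element of $K$ that does not depend on $q$. A family of stratifications is \emph{uniformly Lipschitz} if, for each $c$, the number $C$ in Definition~\ref{defn.lip} can be taken to be a constant.
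\end{conv}

\begin{thm}[Uniformly Lipschitz stratifications]\label{thm.main}
Suppose that $K$ defines no exponential, and let $p\ge1$. Let $X$ be a definable family of closed subsets of $K^n$ of dimension at most $d$, and let $A_1,\dots,A_l$ be definable families of $\DS$ subsets of $K^n$. Then $X$ has a definable family of uniformly Lipschitz stratifications, of class $C^p$ and compatible with $A_1,\dots,A_l$.

Moreover, there is a constant $C$ such that every definable $L$-Lipschitz tangent field on one of the sets $X^j$ extends to a definable $CL$-Lipschitz tangent field on $X$.
\end{thm}

Some restriction on the sets $A_\nu$ is needed. The real field with a predicate for the real algebraic numbers defines only semialgebraic closed sets \cite{vdD}, hence no exponential, and no stratification of $\R$ is compatible with that predicate.

\subsection{The interpolation property}

\begin{defn}[Interpolation property]
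A stratification has the \emph{interpolation property} if there is a constant $C$ with the following property. Let $j\ge1$, let $H\sub X\setminus X^{j-1}$ have at most $n+2$ points, let $x\in H\cap\sk j$, and let $w\in T_x$. Then there is a tangent field $u$ on $H$ with $u(x)=w$ and with Lipschitz constant at most $C|w|/\dist(x,X^{j-1})$.
\end{defn}

The next proposition is a finite version of the relation between chains and vector fields found in \cite{Mos} and \cite[Proposition~1.5]{Par88}.

\begin{prop}\label{prop.interp}
Stratifications with $X^0\ne\emptyset$ and with the interpolation property are uniformly Lipschitz, and they have the extension property stated in Theorem~\ref{thm.main}.
\end{prop}

\begin{proof}
The factors hidden in $O(\cdot)$ depend only on $n$, on the constant of the interpolation property and, for chains, on $c$. First, for $x,y\in\sk j$ we have
\begin{equation}\label{eq.two}
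\|P_x-P_y\|=O\bigl(|x-y|/\dist(x,X^{j-1})\bigr).
\end{equation}
This is trivial unless $j\ge1$ and $|x-y|\le\dist(x,X^{j-1})/2$. In that case, interpolation on $\{x,y\}$ gives this bound for $(1-P_y)P_x$ and for $(1-P_x)P_y$, hence also for the transpose $P_y(1-P_x)$. Now use $P_x-P_y=(1-P_y)P_x-P_y(1-P_x)$.

\step{The Mostowski conditions.}
Take a $c$-chain of either kind; it has at most $n+2$ points. If $e_m=0$, the left hand side of (m1) or (m2) vanishes, so assume $e_m\ge1$. Put $P_\ell=P_{a^\ell}$ and $d_\ell=\dist(a^0,X^{e_\ell-1})$. The definition of chains gives $|a^0-a^\ell|\le d_\ell/2$ for $\ell\ge1$. For $\ell\ge2$ it also gives $|a^0-a^\ell|\le c(2c^2)^nd_{\ell-1}$, because no index strictly between $e_\ell$ and $e_{\ell-1}$ occurs in the chain. Thus
\[
\dist(a^\ell,X^{e_\ell-1})\ge d_\ell/2\quad(\ell\ge1),\qquad |a^\ell-a^{\ell-1}|=O(d_{\ell-1})\quad(\ell\ge2).
\]

Let $|w|=1$ and $w_k=P_k\cdots P_mw$. For $k=m,\dots,1$ we construct a tangent field $u_k$ on $\{a^0,\dots,a^k\}$ with $u_k(a^k)=w_k$ and Lipschitz constant $O(1/d_m)$. Interpolation gives $u_m$. Given $u_k$ with $k\ge2$, the vector
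\[
w_{k-1}-u_k(a^{k-1})=P_{k-1}\bigl(u_k(a^k)-u_k(a^{k-1})\bigr)
\]
has norm $O(d_{k-1}/d_m)$. Interpolate it from $a^{k-1}$ to $\{a^0,\dots,a^{k-1}\}$, and add the result to $u_k$. This gives $u_{k-1}$.

Now (m1) follows from $(1-P_0)w_1=(1-P_0)(u_1(a^1)-u_1(a^0))$. For $m=1$, (m2) is \eqref{eq.two}. For $m\ge2$, write
\[
(P_0-P_1)w_2=(P_0-P_1)\bigl(u_2(a^2)-u_2(a^1)\bigr)+(1-P_0)\bigl(u_2(a^0)-u_2(a^1)\bigr).
\]
By \eqref{eq.two}, the first term is $O(|a^0-a^1|/d_1)\cdot O(d_1/d_m)$. The second is $O(|a^0-a^1|/d_m)$.

\step{The extension property.}
It suffices to extend a definable $L$-Lipschitz tangent field $v$ from $X^j$ to $X^{j+1}$. Extend each coordinate of $v$ to $K^n$ by the formula $\inf_{z\in X^j}(v_i(z)+L|x-z|)$. This gives a definable $nL$-Lipschitz map $V$. We show that $\tilde v(x)=P_xV(x)$ is $O(L)$-Lipschitz on $X^{j+1}$.

Fix $x,y\in\sk{j+1}$. For $0\le i\le j$, let $z_i$ be a point of $X^i$ nearest to $x$, and put $\delta_i=|x-z_i|$. Let $H=\{x,y,z_1,\dots,z_j\}$. We construct $O(L)$-Lipschitz tangent fields $u_i$ on $H\setminus X^i$ with
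\[
|u_i(x)-V(x)|=O(L\delta_i).
\]
Since $V(z_0)=0$, we can take $u_0=0$. If $\delta_i\ge\delta_{i-1}/2$, let $u_i$ be the restriction of $u_{i-1}$. Otherwise $z_i\in\sk i$ and $\dist(z_i,X^{i-1})\ge\delta_{i-1}/2$, while $|v(z_i)-u_{i-1}(z_i)|=O(L\delta_{i-1})$. Interpolate this difference from $z_i$ and add it to $u_{i-1}$. The sum is $O(L)$-Lipschitz and agrees with $V$ at $z_i$, so its restriction can serve as $u_i$.

Put $u=u_j$. Then $|\tilde v(x)-V(x)|\le|u(x)-V(x)|=O(L\delta_j)$. This gives the Lipschitz estimate between $x$ and any point of $X^j$. The estimate between $x$ and $y$ follows from \eqref{eq.two} and
\[
\tilde v(x)-\tilde v(y)=u(x)-u(y)+(P_x-P_y)(V-u)(x)+P_y\bigl((V-u)(x)-(V-u)(y)\bigr).\qedhere
\]
\end{proof}

\subsection{Bilipschitz triviality}

When $K$ expands the real field, the \emph{leaves} of a stratification are the classes of the equivalence relation generated by lying in a common plaque. A set with which the stratification is compatible meets $X$ in a union of leaves.

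\begin{cor}[Local bilipschitz triviality]\label{cor.triv}
Let $K$ be an expansion of the real field that does not define $\exp$, and let $A_1,\dots,A_l\sub\R^n$ be $\DS$. Stratify $\R^n$ as in Theorem~\ref{thm.main}, and let $x\in\sk j$. Then there are a ball $B$ around $0\in\R^j$, a neighborhood $N$ of $x$ in $x+T_x^\perp$, and a bilipschitz map $\Phi$ from $B\times N$ onto a neighborhood of $x$ in $\R^n$, such that $\Phi(0,y)=y$ and $\Phi(\tau,y)$ lies on the leaf of $y$. In particular, $\Phi^{-1}(A_\nu)=B\times(N\cap A_\nu)$.
\end{cor}

\begin{proof}
This is Mostowski's argument. Assume $j\ge1$, and let $w_1,\dots,w_j$ be a basis of $T_x$. By \eqref{eq.two}, the tangent field $y\mapsto\dist(y,X^{j-1})P_yw_i$ is Lipschitz on $X^j$. Extend it to a Lipschitz tangent field $v_i$ on $\R^n$, with flow $\varphi^i$. On each plaque, $v_i$ has local integral curves, and by uniqueness these are trajectories of $\varphi^i$. So the set of times that a trajectory spends in any given leaf is open, and hence the trajectory never changes leaf. Put $\Phi(\tau,y)=\varphi^1_{\tau_1}\circ\dots\circ\varphi^j_{\tau_j}(y)$. By Gronwall's inequality, $\Phi$ differs from the affine isomorphism $(\tau,y)\mapsto y+\sum_i\tau_iv_i(x)$ by a map whose Lipschitz constant tends to $0$ as $B\times N$ shrinks to $(0,x)$. The Lipschitz inverse function theorem finishes the proof.
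\end{proof}

\subsection{Overview of the main proof}

Suppose that a configuration of points $x^0,\dots,x^{n+1}$ moves definably within given skeletons, and that the motion is parametrized by $j$ of the coordinates of $x^0$. The velocities form a tangent field on the configuration. The Lipschitz bound we want for this field is the estimate $\|Df\|\le C|f|/\dist(\cdot,Z)$ for the functions $f=x^\nu-x^\mu$. So each moving configuration satisfies the interpolation property, relative to a nowhere dense set $Z$ of parameters that depends on the motion. To find one set $Z$ for all configurations, we choose for each parameter value a configuration that is almost as bad as possible. The part of $X^j$ that lies over $Z$ then goes into $X^{j-1}$.

Before this can be done, $X^j$ needs tangent spaces. Over a nonarchimedean field we cannot follow a point from fiber to fiber by continuity, so we characterize its continuation by a formula: it is the point from which the new fiber looks almost the same, at all scales, as the old fiber did from the original point. Such a point exists by the argument just described. It is unique because the fibers contain no long approximate arithmetic progressions.

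\section{Ingredients of the main proof}\label{sect.ingred}

\subsection{Recognizing an exponential}

Call a differentiable function $g\colon[-R,R]\to K_{>0}$ an \emph{$R$-exponential} if $g(0)=1$ and $|g'/g-1|\le R^{-2}$.

\begin{lem}\label{lem.exp}
Suppose that a definable family of functions contains, for arbitrarily large $R\in K$, a member that restricts to an $R$-exponential. Then $K$ defines an exponential.
\end{lem}

\begin{proof}
Let $G_R$ be the set of those members. It is nonempty and decreases with $R$. For $R\ge4$ and $g,h\in G_R$, the quotient $w=g/h$ satisfies $|w'|\le2w/R^2$ on $[-R,R]$. The mean value theorem gives first $\max w\le2$ and then $|w-1|\le4/R$. Hence the definable function
\[
E(x)=\inf_{R\ge\max(4,|x|)}\ \sup_{g\in G_R}g(x)
\]
satisfies $|E-h|\le4h/R$ on $[-R,R]$ for all $h\in G_R$. As $R\to\infty$, the members of $G_R$ and their derivatives therefore converge to $E$, uniformly on bounded intervals. By the mean value theorem again, $E'=E$, and clearly $E(0)=1$.
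\end{proof}

\begin{fact}[{\cite[Theorem~A]{FH}}]\label{fact.FH}
Either $K$ defines a discrete subring, or $f(D)$ is nowhere dense for every definable discrete set $D\sub K^n$ and every definable $f\colon K^n\to K$.
\end{fact}

In the second case $K$ is called \emph{restrained}. In the first case the subring is unbounded, its field of fractions is dense in $K$, and its non-negative part is a model of Peano arithmetic, with induction for all definable sets \cite[\S1 and \S5]{FH}.

\begin{cor}\label{cor.restr}
If $K$ defines no exponential, then $K$ is restrained.
\end{cor}

\begin{proof}
Otherwise, let $N$ be the non-negative part of a definable discrete subring. The powers $r^m$, for $r$ a positive fraction and $m\in N$, are definable. By induction on $m$, they satisfy
\[
mr^{m-1}(s-r)\le s^m-r^m\le ms^{m-1}(s-r)\qquad(0<r<s,\ m\ge1).
\]
So they extend to a definable family of differentiable functions $x^m$ on $K_{>0}$, with derivatives $mx^{m-1}$. The functions $g(x)=(1+x/m)^m$ satisfy $g'/g=(1+x/m)^{-1}$, and Lemma~\ref{lem.exp} applies to them.
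\end{proof}

\emph{From here until the end of Subsection~\ref{sect.verify}, we assume that $K$ defines no exponential.}

\subsection{Nowhere dense sets}\label{sect.nd}

For a nowhere dense definable set $F\sub K$, a \emph{gap} of $F$ is a maximal open interval disjoint from $F$ that is bounded. Let $M(F)$ be the set of midpoints of the gaps. It is definable and discrete, and it has a point between any two points of $\cl(F)$.

\begin{lem}[Unions of nowhere dense sets]\label{lem.nd}
The following hold for every $m$.
\begin{enumerate}
\item[(a)] The union of an increasing definable family $(A_s)_{s>0}$ of nowhere dense subsets of $K^m$ is nowhere dense.
\item[(b)] Every $\DS$ subset of $K^m$ has nowhere dense boundary.
\item[(c)] Let $(N_B)$ be a definable family of nowhere dense subsets of $K^m$, indexed by the boxes $B\sub K^l$, such that $N_B\sub N_{B'}$ whenever $B'\sub B$. Then $\bigcup_BN_B$ is nowhere dense.
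\item[(d)] If $Z\sub K^m\times K^l$ is definable and nowhere dense, then the set of $x\in K^m$ for which $Z_x$ is somewhere dense is nowhere dense.
\end{enumerate}
\end{lem}

\begin{proof}
We first derive (b)--(d) from (a), for fixed $m$.

(b) If $A$ is the increasing union of compact sets $A_s$, then the sets $A_s\setminus\ito(A)$ are closed and have empty interior. So $A\setminus\ito(A)$ is nowhere dense, and hence so is $\bd(A)$.

(c) By treating one side of the box at a time, we may assume $l=1$. Let $G(\eps,y)$ be the union of the sets $N_{(a,a+\eps)}$ for $-1/\eps\le a\le y$. Then
\[
G(\eps,y+\eps/2)\sub G(\eps,y)\cup N_{(y+\eps/2,\,y+\eps)}.
\]
So the set of $y$ for which $G(\eps,y)$ is nowhere dense is a nonempty definable initial segment of $K$, stable under adding $\eps/2$. By definable completeness it is all of $K$. As $\eps\to0$, the sets $G(\eps,1/\eps)$ increase and exhaust $\bigcup_BN_B$. Apply (a).

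(d) Apply (c) to the closed nowhere dense sets $N_B=\{x:B\sub\cl(Z)_x\}$.

We prove (a) by induction on $m$. We may assume that the $A_s$ are closed. Let $A$ be their union.

Let $m=1$, and suppose that $A$ is dense in an interval, say in $(0,1)$. There is a nowhere dense definable $F\sub(0,1)$ with $\inf F=0$. Indeed, if none of the sets $A_s\cap(0,1)$ has this property, let $F$ be the set of the minima of those that are nonempty. For each $\eps>0$, the set $F\cap(\eps,1)$ is then contained in a single $A_s$. Now
\[
\{(e,x):e\in M(F),\ x\in M(A_{1/e})\}
\]
is discrete, and its second projection is dense in $(0,1)$. This contradicts Corollary~\ref{cor.restr}.

Assume (a)--(d) for $m$, and suppose that $A\sub K^m\times K$ is dense in a box $B\times J$. By (d) and (a), for all $x$ outside a nowhere dense set, every $(A_s)_x$ is nowhere dense. For such $x$, the fiber $A_x$ is nowhere dense by the case $m=1$. For an interval $J'\sub J$, let $N_{J'}=\{x\in B:A_x\cap J'=\emptyset\}$; for all other intervals, let $N_{J'}=\emptyset$. For $J'\sub J$, the set $B\setminus N_{J'}$ is $\DS$ and dense in $B$, so $N_{J'}$ is nowhere dense by (b). By (c), the union of the $N_{J'}$ is nowhere dense. But it contains all of $B$ except for a nowhere dense set, which is absurd.
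\end{proof}

In an o-minimal structure, the limit of a one-parameter family of nowhere dense sets is nowhere dense. This fails here, as the sets $e\cdot(2^\Z\cup\{0\})$ show for $e\to0$. The next lemma is a sufficient substitute.

\begin{lem}[Limits]\label{lem.limit}
Let $Z\sub K\times K^m$ be closed, definable and nowhere dense. There is a closed nowhere dense definable $Z^*\sub K^m$ such that every compact set disjoint from $Z^*$ is disjoint from $Z_e$ for some arbitrarily small $e>0$.
\end{lem}

\begin{proof}
Suppose first that there is a nowhere dense definable $F\sub(0,1)$ with $\inf F=0$. Fix one, independently of $q$. By Lemma~\ref{lem.nd}(d), the set
\[
F'=F\cup\{e\in(0,1):Z_e\text{ is somewhere dense}\}
\]
is nowhere dense, and $M(F')$ has arbitrarily small positive elements. Let $Z^*$ be the closure of $\bigcup_{e\in M(F')}Z_e$. To see that it is nowhere dense, apply Lemma~\ref{lem.nd}(c) with $N_J=Z_e$ if $J$ lies in the gap of $F'$ with midpoint $e$, and $N_J=\emptyset$ if $J$ lies in no gap.

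Suppose now that there is no such $F$. Let $Z^*$ be the fiber over $0$ of $\cl(Z\cap\{e>0\})$. A compact set disjoint from $Z^*$ is disjoint from $Z_e$ for all small $e>0$. Let $W_\eps$ be the set of $u\in K^m$ with $(e,u)\notin Z$ for all $e\in(0,\eps)$. If $\{e:(e,u)\in Z\}$ is nowhere dense, then $u$ lies in some $W_\eps$, by our assumption. So $\bigcup_\eps W_\eps$ is dense by Lemma~\ref{lem.nd}(d). Given a box $B$, some $W_\eps\cap B$ is therefore somewhere dense, by Lemma~\ref{lem.nd}(a). The complement of $W_\eps$ is $\DS$, so by Lemma~\ref{lem.nd}(b), $W_\eps\cap B$ contains a box. That box is disjoint from $Z^*$.
\end{proof}

\subsection{Selection and generic smoothness}\label{sect.sel}

\begin{lem}\label{lem.gen}
Let $V\sub K^m$ be open and definable.
\begin{enumerate}
\item[(a)] Let $h\colon V\to K\cup\{\pm\infty\}$ be definable. If all the sets $\{h<c\}$ are $\DS$, or all the sets $\{h>c\}$ are $\DS$, then $h$ is continuous outside a nowhere dense set.
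\item[(b)] Let $A\sub K^m\times K^k$ be definable and locally closed, with projection $A'\sub K^m$. There is a continuous definable map with graph in $A$, whose domain is open and contains all of $A'$ except for a nowhere dense set.
\item[(c)] For each $k\in\N$, a continuous definable $f\colon V\to K$ is $C^k$ on a dense open definable subset of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For an interval $J$, let $N_J$ be the set of $x\in V$ such that every neighborhood of $x$ contains a point where $h\le\inf J$ and a point where $h\ge\sup J$. For $c\in J$, it lies in the boundaries of both $\{h<c\}$ and $\{h>c\}$, so it is nowhere dense. Every discontinuity lies in some $N_J$. Apply Lemma~\ref{lem.nd}(c).

(b) Using \eqref{eq.closed}, assume that $A$ is closed. The set $A'\setminus\ito(A')$ is nowhere dense. On $\ito(A')$, the function $x\mapsto\min\{|y|:y\in A_x\}$ is lower semicontinuous, so (a) applies to it. Restrict to the largest open set on which it is continuous, and keep only the points of minimal norm in each fiber. The resulting set is closed and locally bounded over that open set. Now minimize $y_1,\dots,y_k$ one after another in the same way. The construction involves no choices, so it is uniform in $q$.

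(c) By iteration it suffices to treat $k=1$. Let $g$ be the upper right Dini derivative of $f$ in the $i$-th coordinate direction $\mathbf e_i$. The set $\{g<c\}$ is the increasing union over $s>0$ of the compact sets given by
\[
|x|\le s,\qquad \dist(x,K^m\setminus V)\ge2/s,\qquad f(x+h\mathbf e_i)-f(x)\le(c-1/s)h\ \text{ for }0<h<1/s.
\]
By (a), $g$ is continuous on a dense open set. On a segment in direction $\mathbf e_i$, the difference quotient of $f$ lies between the infimum and the supremum of $g$; this follows by looking at the extrema of $f$ minus a linear function. Hence $g$ is not identically $\infty$ or identically $-\infty$ on any box, and $g=\partial_if$ wherever $g$ is finite and continuous. So all partial derivatives of $f$ exist and are continuous on a dense open set.
\end{proof}

\subsection{Bounding derivatives without an exponential}

\begin{notn}[Exceptional sets]
We consider points $(s,t)\in K^a\times K^j$ with $j\ge1$, and we differentiate only in $t$. An \emph{exceptional set} is a closed nowhere dense definable set $Z\sub K^a\times K^j$ containing $K^a\times\{0\}$. We put
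\[
\delta_Z(s,t)=\dist(t,Z_s)\in K_{\ge0}.
\]
Finitely many exceptional sets may always be replaced by their union.
\end{notn}

\begin{prop}[Derivative estimate]\label{prop.key}
Let $V\sub K^a\times K^j$ be open and let $f\colon V\to K^k$ be continuous and definable. There are a constant $c<1$ and an exceptional set $Z\supseteq\bd(V)$ with the following property. Let $(s,t)\in V$, $0<r\le c\,\delta_Z(s,t)$ and $|h|\le r$. Then $(s,t+h)\in V$, the derivative $\Lambda=D_tf(s,t)$ exists, and, with $y=f(s,t)$,
\[
\|\Lambda\|\le\frac{|y|}r,\qquad|f(s,t+h)-y|\le\frac{|y|\,|h|}r,\qquad|f(s,t+h)-y-\Lambda h|\le\frac{|y|\,|h|^2}{r^2}.
\]
\end{prop}

\begin{proof}
The main point is to find, for scalar $f$ and each $i\le j$, a constant $C$ and an exceptional set $Z$ such that
\begin{equation}\label{eq.key}
|\partial_if|\le C|f|/\delta_Z\qquad\text{on }V\setminus Z,
\end{equation}
where $\partial_i=\partial/\partial t_i$. By Lemma~\ref{lem.gen}(c), we can choose $Z\supseteq\bd(V)$ so that $f$ is $C^3$ on $V\setminus Z$. Where $\partial_if\ne0$, put $u_i=f/\partial_if$. Add to $Z$ the boundaries of the open sets on which $f$, $\partial_if$, $\partial_iu_i$ and $\partial_i^2u_i$ are positive, and of those on which they are negative.

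Let $(s,t)\in V\setminus Z$ with $\partial_if(s,t)\ne0$, and let $0<\rho<\delta_Z(s,t)$. Put $\varphi(x)=f(s,t+\rho x\mathbf e_i)$ on $[-1,1]$. Neither $\varphi$ nor $\varphi'$ vanishes there, and for $u=\varphi/\varphi'$, both $u$ and $u'$ are monotone. To prove \eqref{eq.key}, we have to bound $\eps=|u(0)|$ from below by a constant.

Replacing $x$ by $-x$ if necessary, we have $|u|\le\eps$ on $[0,1]$. Since $u$ has constant sign and $u'$ is monotone, $|u'|\le4\eps$ on $[\frac14,\frac34]$. Put $b=u(\frac12)$ and
\[
g(x)=\varphi(\tfrac12+bx)/\varphi(\tfrac12)\qquad\text{for }|x|\le1/(4\eps).
\]
Then $g(x)/g'(x)=u(\frac12+bx)/b$, so $|g(x)/g'(x)-1|\le4\eps|x|$. If $R\ge1$ and $\eps\le1/(8R^3)$, then $g$ restricts to an $R$-exponential. The functions $g$ form a definable family with parameters $(q,s,t,\rho)$. By Lemma~\ref{lem.exp}, $\eps$ cannot be arbitrarily small. This proves \eqref{eq.key}.

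Now apply \eqref{eq.key} to the coordinates of $f$ and to their first derivatives. We obtain $C\ge1$ and $Z$ with $\|D_tf\|\le C|f|/\delta_Z$ and $\|D_t^2f\|\le C^2|f|/\delta_Z^2$ on $V\setminus Z$. Take $c=1/(8C)$, and let $\delta=\delta_Z(s,t)$. On the closed ball of radius $c\delta$ around $t$, with $s$ fixed, we have $\delta_Z\ge\delta/2$. By the mean value theorem, the maximum $\mu$ of $|f|$ on this ball satisfies $\mu\le|y|+2cC\mu$, so $\mu\le2|y|$. Hence $\|D_tf\|\le4C|y|/\delta\le|y|/r$ and $\|D_t^2f\|\le8C^2|y|/\delta^2\le|y|/r^2$ on the ball. The three inequalities follow.
\end{proof}

\subsection{Testing along sections}

Let $\bad\sub K^a\times K^j\times K^k\times K_{>0}$ be definable, with points $(s,t,y,r)$. In the applications, it is the set of counterexamples to some estimate at scale $r$. A \emph{section} of $\bad$ is a continuous definable map $(y,r)$ on an open set $V\sub K^{1+a}\times K^j$ such that
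\[
(s,t,y(e,s,t),r(e,s,t))\in\bad\qquad\text{for all }(e,s,t)\in V.
\]
Note the additional variable $e$.

\begin{prop}[Testing along sections]\label{prop.test}
Let $\bad$ be locally closed. Suppose that for every section of $\bad$ there are a constant $c$ and an exceptional set $Z\sub K^{1+a}\times K^j$ with $r\ge c\,\delta_Z$ on the domain of the section. Then there are a constant $c$ and an exceptional set $Z\sub K^a\times K^j$ such that
\[
r\ge c\,\delta_Z(s,t)\qquad\text{for all }(s,t,y,r)\in\bad.
\]
\end{prop}

\begin{proof}
For $u=(s,t)$, let $r_0(u)\in K_{\ge0}\cup\{\infty\}$ be the infimum of $r$ on the fiber $\bad_u$. The sets $\{r_0<b\}$ and $\{r_0<\infty\}$ are $\DS$. Let $V_0$ be the largest open set on which $r_0$ is finite and continuous. By Lemmas~\ref{lem.nd}(b) and~\ref{lem.gen}(a), $\{r_0<\infty\}\setminus V_0$ is nowhere dense. The set
\[
\{(e,u,y,r):e>0,\ u\in V_0,\ (u,y,r)\in\bad,\ r<r_0(u)+e\}
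\]
is locally closed and projects onto $K_{>0}\times V_0$. By Lemma~\ref{lem.gen}(b), it contains the graph of a section defined on a dense open subset $V$ of $K_{>0}\times V_0$. Take $c$ and $Z$ for this section, and add the closure of $(K_{>0}\times V_0)\setminus V$ to $Z$. Then
\[
r_0(u)+e\ge c\,\delta_Z(e,u)\qquad\text{for all }e>0,\ u\in V_0.
\]
Let $Z^*$ be given by Lemma~\ref{lem.limit}. Let $u=(s,t)\in V_0$ and $0<\rho<\dist(t,Z^*_s)$. The compact set $\{(s,t'):|t'-t|\le\rho\}$ is disjoint from $Z^*$. So $\delta_Z(e,u)\ge\rho$ for some arbitrarily small $e>0$, and thus $r_0(u)\ge c\rho$. Any exceptional set containing $Z^*$ and $\{r_0<\infty\}\setminus V_0$ is as required.
\end{proof}

\section{The main proof}\label{sect.proof}

\subsection{Laminating a closed set}

\begin{prop}[Generic lamination]\label{prop.lam}
Let $j\ge1$, and let $Y\sub K^j\times K^k$ be closed and definable. Suppose that, for each $\mu\le k$, the image of $Y$ under $(t,y)\mapsto(t,y_\mu)$ is nowhere dense. Let $A_1,\dots,A_l\sub K^j\times K^k$ be $\DS$. Then there is a dense open definable $U\sub K^j$ such that $Y\cap(U\times K^k)$ is a $j$-dimensional lamination, with charts over balls in $U$, in which every $A_\nu$ is saturated.
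\end{prop}

\begin{proof}
For points $x=(t,y)$ and $x'=(t',y')$ of $Y$, and for $\eta\ge0$, write $x\to_\eta x'$ if
\[
\forall z\in Y_t\ \ \exists z'\in Y_{t'}\colon\quad|(z'-y')-(z-y)|\le\eta\,|z-y|.
\]
Clearly $x\to_0x$, and $x\to_\eta x'\to_{\eta'}x''$ implies $x\to_{\eta+\eta'+\eta\eta'}x''$.

\step{Step 1: Moving a fiber relative to a given center.}
\emph{Let $g\colon V\to K^k$ be continuous and definable, with $V\sub K^a\times K^j$ open. There are a constant $c<1$ and an exceptional set $Z\supseteq\bd(V)$ such that, whenever $(s,t)\in V$, $0<r<c\,\delta_Z(s,t)$, $|h|\le r$ and $z\in Y_t$, there is $z'\in Y_{t+h}$ with}
\begin{equation}\label{eq.move}
\bigl|\bigl(z'-g(s,t+h)\bigr)-\bigl(z-g(s,t)\bigr)\bigr|\le|z-g(s,t)|\,|h|/r.
\end{equation}

Let $\bad$ consist of the tuples $(s,t,z,h,r)$ such that $(s,t),(s,t+h)\in V$, $z\in Y_t$, $r>0$, $|h|\le r$, and no $z'\in Y_{t+h}$ satisfies \eqref{eq.move}. The last condition is open, because $Y$ is closed. So $\bad$ is locally closed. Given a section $(z,h,r)$, apply Proposition~\ref{prop.key} to $z(e,s,t)-g(s,t)$. At a point where $r\le c\,\delta_Z$, the vector $z'=z(e,s,t+h)$ would satisfy \eqref{eq.move}. So there is no such point, and Proposition~\ref{prop.test} gives the claim.

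\step{Step 2: The relation $\to$ is generically closed.}
Apply Step~1 with $a=0$ and $g=0$, and let $U_0=K^j\setminus Z$. By \eqref{eq.move}, the projection $Y\to K^j$ is an open map over $U_0$. The failure of $x\to_\eta x'$ means that some $z\in Y_t$ satisfies
\[
\dist(z-y+y',Y_{t'})>\eta\,|z-y|,
\]
and this inequality is an open condition. Hence, for $t\in U_0$, the relation $x\to_\eta x'$ is a closed condition on $(x,x',\eta)$.

\step{Step 3: Continuations exist.}
Call $x=(t,y)\in Y$ \emph{$r$-good} if there is a linear map $\Lambda\colon K^j\to K^k$ with $\|\Lambda\|\le|y|/r$ such that, for every $h$ with $|h|\le r$, some $y'\in Y_{t+h}$ satisfies
\begin{equation}\label{eq.good}
|y'-y-\Lambda h|\le|y|\,|h|^2/r^2\qquad\text{and}\qquad x\to_{|h|/r}(t+h,y').
\end{equation}
For $t\in U_0$ this is a closed condition on $(x,r)$. To see this, write $h=r\xi$ with $|\xi|\le1$, use Step~2, and note that $\Lambda$ and $y'$ are locally bounded. So the set $\bad$ of those $(t,y,r)$ with $t\in U_0$ for which $(t,y)\in Y$ is not $r$-good is locally closed.

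Given a section $(y,r)$ of $\bad$, apply Proposition~\ref{prop.key} to $y$, and apply Step~1 with $a=1$ and $g=y$. For the resulting $c$ and $Z$, at a point where $r<c\,\delta_Z$, the choices $\Lambda=D_ty(e,t)$ and $y'=y(e,t+h)$ would witness $r$-goodness. So Proposition~\ref{prop.test} applies. It yields $c$ and $Z$ such that every $(t,y)\in Y$ with $t\in U_0$ is $r$-good for all $0<r<c\,\delta_Z(t)$.

\step{Step 4: The fibers are rigid.}
By the hypothesis and Lemma~\ref{lem.nd}(d), there is a dense open definable $U_1\sub U_0$ over which $\dim Y_t\le0$. \emph{We claim that every ball contains a ball $B\sub U_1$ for which there is $\theta>0$ with the following property: if $t\in B$ and $(t,y)\to_\theta(t,y^*)$, then $y=y^*$.} We may assume $k\ge1$.

For $\mu\le k$, let $R^\mu$ be the set of pairs
\[
\Bigl(t,\ \frac{z^1_\mu-y_\mu}{z^2_\mu-y_\mu}\Bigr)\qquad\text{with }t\in U_1,\quad y,z^1,z^2\in Y_t,\quad z^2_\mu\ne y_\mu.
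\]
This set is $\DS$, and it has empty interior. Otherwise Lemma~\ref{lem.gen}(b) would select $y,z^1,z^2$ continuously on a box of pairs $(t,\lambda)$, and these maps would be constant in $\lambda$, because $\dim Y_t\le0$. So $R=\bigcup_\mu R^\mu$ is nowhere dense. Choose $B$ and an interval $(\alpha,\beta)\sub(0,1)$ such that $B\times(\alpha,\beta)$ is disjoint from $R$. Take $0<\theta<(\beta-\alpha)/(9k)$ and put $L=1/(6k\theta)$, so that $(\beta-\alpha)L>3/2$.

Suppose that $t\in B$ and $(t,y)\to_\theta(t,y+v)$ with $v\ne0$. Choose $\mu$ with $|v|\le k|v_\mu|$, and put
\[
\lambda(z)=(z_\mu-y_\mu)/v_\mu,\qquad\Gamma=\{z\in Y_t:|z-y|\le3|v|\lambda(z)\}.
\]
The set $\lambda(\Gamma)\sub K_{\ge0}$ is closed and contains $0$. If $z\in\Gamma$ and $\lambda(z)\le L$, then there is $z^*\in Y_t$ with
\[
|z^*-z-v|\le\theta|z-y|\le|v|/(2k).
\]
Then $\frac12\le\lambda(z^*)-\lambda(z)\le\frac32$ and $|z^*-z|\le\frac32|v|$, so $z^*\in\Gamma$. For $b\in[0,L]$, apply this to a point $z$ at which $\lambda(z)=\max(\lambda(\Gamma)\cap[0,b])$. We find that $\lambda(\Gamma)$ meets $(b,b+\frac32]$.

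Choose $\lambda_2\in\lambda(\Gamma)\cap(L,L+\frac32]$. Since $\alpha\lambda_2<\beta L\le L$, we can choose $\lambda_1\in\lambda(\Gamma)\cap(\alpha\lambda_2,\alpha\lambda_2+\frac32]$. Then $\lambda_1/\lambda_2\in(\alpha,\beta)\cap R_t$, a contradiction.

\step{Step 5: Charts of class $C^1$.}
Call a ball $B\sub U_1$ \emph{admissible} if there are $r>0$ and $\eta\in(0,1)$ such that all points of $Y$ over $B$ are $r$-good, the property in Step~4 holds with $\theta=7\eta$, and $B$ has diameter at most $\eta r$. By Steps~3 and~4, every ball contains an admissible ball. Fix such $B$, $r$ and $\eta$.

Let $x\in Y$ lie over $t\in B$, and let $t'\in B$. By \eqref{eq.good}, there is $x'$ over $t'$ with $x\to_\eta x'$. We claim that $x'$ is the only point $x''$ over $t'$ with $x\to_{3\eta}x''$. Indeed, there is $x^*$ over $t$ with $x'\to_\eta x^*$. Then $x\to_{3\eta}x^*$, so $x^*=x$. Hence $x'\to_\eta x\to_{3\eta}x''$, so $x'\to_{7\eta}x''$ and $x'=x''$.

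Write $x'=\chi_{t'}(x)$. By uniqueness, $\chi_t(x)=x$ and $\chi_{t''}\circ\chi_{t'}=\chi_{t''}$. The map $(t',x)\mapsto\chi_{t'}(x)$ is locally bounded by \eqref{eq.good} and has closed graph by Step~2, so it is continuous. Thus, for $t_0\in B$, the map $(t,y)\mapsto\chi_t(t_0,y)$ is a homeomorphism from $B\times Y_{t_0}$ onto $Y\cap(B\times K^k)$.

By uniqueness, the points $(t+h,y')$ in \eqref{eq.good} with $t+h\in B$ lie on the plaque through $x$. So this plaque is differentiable at $x$, with derivative $\Lambda=\Lambda(x)$. The map $x\mapsto\Lambda(x)$ is locally bounded and has closed graph, so it is continuous. We have obtained a $C^1$ chart.

These charts are defined by one formula in $q$, $B$, $\eta$ and $t_0$. Let $U$ be the union of the admissible balls over which the chart is $C^p$ and each $A_\nu\cap Y$ is a union of plaques. Then $U$ is open, and both $U$ and the tangent spaces are definable uniformly in $q$. It remains to show that $U$ is dense, and for this we may fix $q$.

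\step{Step 6: Higher smoothness.}
We use induction on $p$, for all sets $Y$ at once, ignoring the $A_\nu$. Let $B$ be admissible, and let $Y'$ be the closure of the graph of $x\mapsto\Lambda(x)$ over $B$. It satisfies the hypothesis of the proposition. This is clear for the coordinates $y_\mu$. The projection of the graph to $t$ and one entry of $\Lambda$ is $\DS$, and it has empty interior by the selection argument of Step~4. So $Y'$ has $C^p$ charts over a dense open subset of $B$. Their plaques project to continuous sections of $Y$, that is, to plaques of $Y$. Hence $\Lambda$ is $C^p$ along the plaques of $Y$ there, with derivatives continuous on $Y$, and the charts of $Y$ are $C^{p+1}$.

\step{Step 7: Saturation.}
Identify the part of $Y$ over an admissible ball $B$ with $B\times F$, where $\dim F\le0$. The corresponding part $A$ of $A_\nu\cap Y$ is $\DS$, so it is the projection of a closed definable set $\tilde A$ of triples $(t,y,b)$. Let $\bad$ consist of the tuples $(t,y,b,h,r)$ such that $(t,y,b)\in\tilde A$, $r>0$, $|h|\le r$, and there is no $b'$ with $|b'|\le2|b|$ and $(t+h,y,b')\in\tilde A$. This set is locally closed.

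Given a section, apply Proposition~\ref{prop.key} to $b$. The map $y$ takes values in $F$, so it is constant on every ball of values of $t$ in its domain. At a point where $r\le c\,\delta_Z$, the vector $b'=b(e,t+h)$ would therefore contradict the definition of $\bad$. By Proposition~\ref{prop.test}, there are $c$ and $Z$ such that $(t,y)\in A$ and $|h|<c\,\delta_Z(t)$ imply $(t+h,y)\in A$. So $A$ is a union of plaques over a small ball around any point of $B\setminus Z$.
\end{proof}

\subsection{Defining the stratification}

We now take the data of Theorem~\ref{thm.main}. There is nothing to do if $X$ is empty. Otherwise, let $o$ be the lexicographically least of the points of $X$ nearest to the origin. Put $X^d=X$. Let $j\ge1$, and suppose that $X^d\supseteq\dots\supseteq X^j\ni o$ have been constructed, with $\dim X^j\le j$ and with the skeletons of dimension greater than $j$ being laminations. We construct $X^{j-1}$ in four steps. The letter $I$ ranges over the $j$-element subsets of $\{1,\dots,n\}$, and $\pi_I\colon K^n\to K^j$ is the corresponding coordinate projection.

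\step{Step 1: Tangent spaces.}
For each $I$, apply Proposition~\ref{prop.lam} to $X^j$ and the sets $A_\nu$, with $t=\pi_I(x)$. Let $U_I$ be the resulting open set, and put
\[
\Sigma=\{o\}\cup\{x\in X^j:\pi_I(x)\notin U_I\text{ for all }I\},\qquad S=X^j\setminus\Sigma.
\]
Then $\Sigma$ is closed, $\dim\Sigma\le j-1$, and $S$ is a $j$-dimensional lamination in which the $A_\nu$ are saturated. So $T_x$ is now defined for all $x\in X\setminus\Sigma$.

\step{Step 2: Choosing coordinates.}
Put
\[
S_I=\{x\in S:|w|\le n\,|\pi_I(w)|\text{ for all }w\in T_x\}.
\]
Each $S_I$ is closed in $S$, so $Y_I=S_I\cup\Sigma$ is closed. The sets $S_I$ cover $S$. Indeed, if $I$ indexes a largest minor of a basis of $T_x$, then by Cramer's rule $T_x$ is the graph over $\pi_I$ of a matrix with entries in $[-1,1]$.

\step{Step 3: Configurations.}
Fix $I$, and fix $n+1$ sets $S^1,\dots,S^{n+1}$, each equal to $S$ or to some $\sk i$ with $i>j$. Let $\bad$ consist of the tuples $(x^0,\dots,x^{n+1},w,r)$ with $x^0\in S_I$, $x^\nu\in S^\nu$ for $\nu\ge1$, $w\in T_{x^0}$, $|w|=1$ and $r>0$, for which there are \emph{no} vectors $w^\nu\in T_{x^\nu}$ satisfying
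\begin{equation}\label{eq.config}
w^0=w,\qquad|w^\nu-w^\mu|\le|x^\nu-x^\mu|/r\quad(0\le\mu,\nu\le n+1).
\end{equation}
The tangent spaces are continuous on each $S^\nu$, and \eqref{eq.config} bounds the $w^\nu$ locally. So $\bad$ is locally closed. We regard it as a set over $t=\pi_I(x^0)$.

Given a section, apply Proposition~\ref{prop.key} to the maps $x^\nu$ and $x^\nu-x^\mu$. Suppose that $r\le c\,\delta_Z$ at some point $(e,t)$ of its domain. At this point, put
\[
w^\nu=D_tx^\nu\cdot\pi_I(w).
\]
Since $x^\nu$ maps into a lamination, $w^\nu\in T_{x^\nu}$. Since $\pi_I(x^0(e,t))=t$, we have $\pi_I(w^0)=\pi_I(w)$, and so $w^0=w$ by the definition of $S_I$. The inequalities in \eqref{eq.config} follow from $\|D_t(x^\nu-x^\mu)\|\le|x^\nu-x^\mu|/r$. This contradicts the definition of $\bad$.

So Proposition~\ref{prop.test} applies, for each of the finitely many choices of $S^1,\dots,S^{n+1}$. We obtain a constant $c_I$ and an exceptional set $Z_I\sub K^j$ such that
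\begin{equation}\label{eq.solv}
\text{\eqref{eq.config} has a solution whenever }\ 0<r<c_I\dist(\pi_I(x^0),Z_I),
\end{equation}
for all $x^0\in S_I$, all unit vectors $w\in T_{x^0}$, and all $x^1,\dots,x^{n+1}\in X\setminus\Sigma$.

\step{Step 4: The next set.}
Enlarge $Z_I$ so that it contains $\pi_I(\Sigma)$, and also the complement of the dense open set that Proposition~\ref{prop.lam} provides for $Y_I$ and $t=\pi_I(x)$. This preserves \eqref{eq.solv}. Define
\[
X^{j-1}=\bigcup_I\bigl(Y_I\cap\pi_I^{-1}(Z_I)\bigr).
\]
This is a closed subset of $X^j$ containing $\Sigma$, and hence $o$. The skeleton $\sk j$ is open in $S$. So it is a lamination with the same tangent spaces, and the $A_\nu$ are saturated in it.

\begin{lem}
We have $\dim X^{j-1}\le j-1$.
\end{lem}

\begin{proof}
It suffices to consider the locally closed set $D=S_I\cap\pi_I^{-1}(Z_I)$. Suppose that $\pi_J(D)$ is somewhere dense for some $j$-element set $J$. By Lemmas~\ref{lem.nd}(b) and~\ref{lem.gen}, there is a definable $C^1$ map $\sigma$ from a box in $K^j$ to $D$ with $\pi_J\circ\sigma=\mathrm{id}$. Its derivative is injective and takes values in $T_{\sigma(t)}$, on which $\pi_I$ is injective. So $\psi=\pi_I\circ\sigma$ has invertible derivative, and its image has interior: for $z$ close to $\psi(t_0)$, the minimum of $|\psi-z|^2$ on a small closed ball around $t_0$ is attained at an interior point, where $\psi=z$. But this image lies in the nowhere dense set $Z_I$.
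\end{proof}

The induction ends with a closed set $X^0\ni o$ of dimension $0$. It is a $0$-dimensional lamination, in which every set is saturated. We have constructed a definable stratification of $X$, compatible with the $A_\nu$.

\subsection{Proving that the stratification is Lipschitz}\label{sect.verify}

Fix $j\ge1$, and keep the notation from the construction of $X^{j-1}$.

\begin{lem}\label{lem.dist}
For $x\in S_I$, we have $\dist(x,X^{j-1})\le n\dist(\pi_I(x),Z_I)$.
\end{lem}

\begin{proof}
Let $t=\pi_I(x)$, and let $t+h$ be a point of $Z_I$ nearest to $t$. We may assume $h\ne0$. Since $Y_I$ is closed, there is a largest $\lambda\in[0,1]$ for which $Y_I$ contains a point $x'$ over $t+\lambda h$ with $|x'-x|\le n\lambda|h|$.

Suppose that $\lambda<1$. Then $t+\lambda h\notin Z_I$, so a plaque of $Y_I$ passes through $x'$, over a ball disjoint from $Z_I$. This plaque avoids $\Sigma$, so it lies in $S_I$ and is tangent to $S$. By the definition of $S_I$, it is $n$-Lipschitz as a function of $t$. Moving along it increases $\lambda$, a contradiction. Thus $\lambda=1$ and $x'\in Y_I\cap\pi_I^{-1}(Z_I)\sub X^{j-1}$.
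\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.interp}, it suffices to check the interpolation property. Let $H=\{x^0,\dots,x^{n+1}\}\sub X\setminus X^{j-1}$, with repetitions allowed. Let $x^0\in\sk j$, and let $w\in T_{x^0}$ be a unit vector. Choose $I$ with $x^0\in S_I$. By Lemma~\ref{lem.dist} and \eqref{eq.solv}, the system \eqref{eq.config} has a solution for
\[
r=\frac{c_I}{2n}\dist(x^0,X^{j-1}).
\]
This solution is a $(1/r)$-Lipschitz tangent field on $H$ with value $w$ at $x^0$. There are finitely many $j$ and $I$, and the $c_I$ are constants in the sense of Convention~\ref{conv}. This completes the proof.
\end{proof}

\begin{rem}[The o-minimal case]\label{rem.omin}
If $K$ is o-minimal, then zero-dimensional definable sets are finite, so the skeletons are $C^p$ manifolds. The definition in \cite{HY} also asks that the closure of each stratum, meaning each definably connected component of a skeleton, be a union of strata. To achieve this, add the closures of the strata already constructed to the list $A_1,\dots,A_l$ at each stage. By cell decomposition they are finite in number and uniformly definable. So Theorem~\ref{thm.main} contains the main theorem of \cite{HY}, including its version for families.
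\end{rem}

\subsection{The exponential is an obstruction}

We drop the assumption that $K$ defines no exponential.

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (1)~$\Rightarrow$~(3) is part of Theorem~\ref{thm.main}, and (3)~$\Rightarrow$~(2) is clear. Suppose that $K$ defines an exponential $E$. We give a closed definable subset of $K^2$ without a definable Lipschitz stratification, distinguishing the two cases of Fact~\ref{fact.FH}.

Suppose first that $K$ defines a discrete subring $\mathcal Z$. The set
\[
X=(K\times\{0\})\cup\{(k/m,\,1/m):k,m\in\mathcal Z,\ m>0\}
\]
is closed, and its points off the axis are isolated. In any stratification they must belong to $X^0$. Their first coordinates are dense in $K$, contradicting $\dim X^0\le0$.

Suppose now that $K$ is restrained. Let $X$ be the union of $K\times\{0\}$ and the graph of $E$. Assume that $X$ has a definable stratification satisfying (m2) for some $c>1$ and some $C$. The first projection $F$ of $X^0$ is nowhere dense. For $x\le0$ we have $0<E(x)\le1$. If moreover $\dist(x,F)\ge2c$, then $a^0=(x,0)$ and $a^1=(x,E(x))$ form an augmented $c$-chain in $\sk1$, and (m2) gives
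\[
\frac{E(x)}2\le\frac{E(x)}{\sqrt{1+E(x)^2}}=\|P_{a^0}-P_{a^1}\|\le\frac{C\,E(x)}{\dist(x,F)}.
\]
So $\dist(x,F)\le2\max(c,C)$ for all $x\le0$. Hence the distance to the discrete set $M(F)$ is also bounded on $K_{\le0}$. The image of the discrete set $M(F)\times M(F)$ under $(u,v)\mapsto u/v$, extended by $0$ where $v=0$, is then dense in $(0,1)$. This is impossible in a restrained structure.
\end{proof}

\end{document}
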